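# A short proof that flows by powers of the Gauss curvature converge to round points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews, Guan and Ni proved that a convex hypersurface in $\mathbb R^{n+1}$ moving with speed $K^\alpha$, $\alpha>\frac1{n+2}$, converges smoothly after rescaling to a self-similar solution. Brendle, Choi and Daskalopoulos proved that the limit is a sphere. We give a short proof of both results. It uses no entropy points, no Blaschke–Santaló or Brunn–Minkowski inequality, no separate lower bound for the speed, and no Łojasiewicz–Simon inequality.

## 1. Introduction

Let $n\ge1$, and let $\tilde\Omega_0\subset\mathbb R^{n+1}$ be a convex body with smooth, uniformly convex boundary. Evolve the boundary by
$$\partial_\tau\tilde X=-\tilde K^\alpha\nu ,$$
where $\tilde K$ is the Gauss curvature and $\nu$ is the outer normal. By Tso [T] and Chow [Ch] (see [A2] for curves), for every $\alpha>0$ the bodies $\tilde\Omega_\tau$ stay smooth and uniformly convex, and shrink to a point at a finite time $T$. We take this point as the origin.

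**Theorem.** *Let $\alpha>\frac1{n+2}$. Dilate $\tilde\Omega_\tau$ about the origin to have the volume of the unit ball. As $\tau\to T$, the support functions of the dilated bodies converge to $1$ in $C^\infty(S^n)$.*

### Previous results

The main theorem of Andrews, Guan and Ni [AGN] is smooth convergence to some smooth, uniformly convex self-similar solution, or *soliton*. They also show that the limit is round if $\alpha\ge1$ and $\tilde\Omega_0$ is centrally symmetric. The Theorem contains both assertions. Convergence to a soliton was known earlier for $\frac1{n+2}<\alpha\le\frac1n$ [A3] and for $\alpha=1$ [GN].

Solitons were shown to be round by Andrews [A4] for $n=1$, and by Brendle, Choi and Daskalopoulos [BCD], following [CD], for $n\ge2$. Saroglou [Sa] gave an approach by Steiner symmetrization. There are short proofs of roundness from the local Brunn–Minkowski inequality for $\alpha\le\frac12$ and $\alpha=1$ [IM], and for $\frac12<\alpha<1$ [HI].

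These later proofs concern solitons and do not replace the analysis of the flow. To our knowledge, the simplest existing proof of convergence in the full range is still that of [AGN]. See the book [ACGL] and the recent accounts in [AR, LWZZ].

### What is new

The statement is known. The contribution is a proof that is simpler in three ways. Result numbers for [AGN] refer to its arXiv version.

1. **The lower bound for the support function.** This is the central estimate of [AGN]. There, the entropy is maximized over all centres and bounded below by the Blaschke–Santaló inequality. The maximizing "entropy point" is then shown to be unique, interior, quantitatively stable, continuous in the body, and uniformly far from the boundary (Corollary 2.2, Lemmas 2.5 and 4.2–4.4). We never maximize the entropy. We pass to the limit twice in a single inequality, (4) below, and finish by a reflection.

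2. **The curvature bounds.** In [AGN] one first bounds $K$ from below (Theorem 5.2), and then uses the $C^2$ estimate of [A3]. Here one short maximum principle bounds the principal radii directly and replaces both steps.

3. **The limit.** In [AGN], full convergence comes from the unique limit theorem of [A1], which rests on the Łojasiewicz–Simon method. We prove instead that every subsequential limit is round. We use the two test functions of [BCD], but derive both cases from one identity. Their algebraic lemma becomes a completed square. An explicit lower barrier removes both their lemma on multiple eigenvalues and their second maximum principle near umbilic points. The separate argument in [AGN] for symmetric bodies also becomes unnecessary.

Several ideas are inherited. The entropy and its monotonicity come from [F, A1, AGN]. The use of John's ellipsoid, and of centres tending to the extinction point, comes from [AGN]. The reflection comes from [GN], and the upper speed bound from [T].

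### Results used without proof

Besides contraction to a point, which is also the starting point of [AGN], we use the comparison principle, basic convexity, and three general theorems.

* **John's theorem** [J]. For every convex body $\Omega\subset\mathbb R^N$ there are a point $z$ and a centred ellipsoid $E$ with $E\subset\Omega-z\subset NE$.
* **Krylov and Schauder estimates** [K, L]. Let $u$ be a smooth solution of $u_t=G(\nabla^2u,u)$ on $S^n\times[0,\infty)$. Suppose $(\nabla^2u,u)$ stays in a compact convex set on which $G$ is smooth, and is uniformly elliptic and concave in $\nabla^2u$. Then each space-time derivative of $u$ is bounded for $t\ge1$.
* **The Hopf–Calabi strong maximum principle** [Ca]. Let $L=a^{ij}\nabla_i\nabla_j$ be a smooth elliptic operator on a closed connected manifold, $W$ a continuous function, and $C$ a constant. Suppose that near each point $x$ there is a smooth $w\le W$ with $w(x)=W(x)$ and $Lw\ge-C|\nabla w|$ at $x$. Then $W$ is constant.

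## 2. Notation

Put
$$N=n+1,\qquad q=1/\alpha,\qquad p=1-q .$$
The hypothesis on $\alpha$ says that $0<q<n+2$, or equivalently $-N<p<1$. The letters $c,C$ denote positive constants independent of time.

Let $u$ be the support function of a smooth, uniformly convex body $\Omega$, and let $g$ and $\nabla$ be the metric and connection of $S^n$. The boundary point with normal $\theta$ is $u\theta+\nabla u$. The eigenvalues $\lambda_i>0$ of
$$A=\nabla^2u+ug$$
are the principal radii, and $K=1/\det A$. The volume is $|\Omega|=\frac1N\int u\det A$, and its first variation is $\int\dot u\det A$.

We compute in an orthonormal frame that diagonalizes $A$ at the point considered. Extra subscripts denote covariant derivatives, and all sums are written explicitly. Set
$$S=\sum_i\lambda_i,\quad H=\sum_i\frac1{\lambda_i},\quad L=\sum_i\frac{\nabla_i\nabla_i}{\lambda_i},\quad f=\log\det A,\quad Q_k=\sum_{i,j}\frac{A_{ijk}^2}{\lambda_i\lambda_j}.$$
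The tensor $A_{ijk}$ is totally symmetric, and the Ricci identity gives $A_{kkii}=A_{iikk}+\lambda_k-\lambda_i$. Differentiating $f$ twice, we obtain the standard identities
$$Lu=n-Hu,\qquad f_k=\sum_i\frac{A_{iik}}{\lambda_i},\qquad (LA)_{kk}=f_{kk}+Q_k+H\lambda_k-n. \tag{1}$$

The sphere that vanishes at time $T$ has radius $R(\tau)=((1+n\alpha)(T-\tau))^{1/(1+n\alpha)}$. By scaling, assume $R(0)=1$. Put $t=-\log R(\tau)$ and $\Omega_t=e^t\tilde\Omega_\tau$. The support function $u$ of $\Omega_t$ is positive and satisfies
$$u_t=u-F,\qquad F=K^\alpha=e^{-\alpha f},\qquad 0\le t<\infty. \tag{2}$$
By comparison with shrinking spheres, $\Omega_t$ contains no ball of radius greater than $1$, and lies in no ball of radius less than $1$.

## 3. Bounds for the support function

For a positive function $h$ on $S^n$, let $\|h\|_p$ be its $p$-th power mean with respect to the uniform probability measure. For $p=0$ this is the geometric mean. If a convex body $\Omega$ has support function $h>0$, define the scale-invariant entropy
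$$\mathcal E(\Omega)=\frac{\|h\|_p}{|\Omega|^{1/N}} .$$

For any positive solution of (2), put
$$\xi=\frac Fu,\qquad d\mu=\frac{u^p\,d\theta}{\int u^p\,d\theta},\qquad\bar\xi=\int\xi\,d\mu .$$
Since $\det A=F^{-q}$,
$$\frac d{dt}\log\|u\|_p=1-\bar\xi,\qquad \frac1N\frac d{dt}\log|\Omega_t|=1-\frac{\int\xi^{1-q}d\mu}{\int\xi^{-q}d\mu}.$$
Therefore
$$-\frac d{dt}\log\mathcal E(\Omega_t)=D(t):=\frac{\int(\xi-\bar\xi)(\bar\xi^{-q}-\xi^{-q})\,d\mu}{\int\xi^{-q}\,d\mu}\ \ge0, \tag{3}$$
with equality only if $\xi$ is constant on $S^n$.

Now fix $t$ and $z\in\operatorname{int}\Omega_t$. The support functions of $\Omega_s-e^{s-t}z$ also solve (2), with $s$ as the time variable. They are positive for $s\le t$, because $e^{-t}\Omega_t\subset e^{-s}\Omega_s$. So (3) gives
$$\mathcal E(\Omega_t-z)\le\mathcal E(\Omega_s-e^{s-t}z)\qquad(0\le s\le t,\ z\in\operatorname{int}\Omega_t). \tag{4}$$

**Lemma 1.** *Each $\Omega_t$ contains a ball of radius $c$ and has diameter at most $C$. In particular, $u+|\nabla u|\le C$.*

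*Proof.* By John's theorem, choose $E\subset\Omega_t-z\subset NE$. Let $a_1\ge\dots\ge a_N$ be the semiaxes of $E$, and $\bar a$ their geometric mean. Put $s_1=\delta+\frac{1-\delta}N$, and $s_i=\frac{1-\delta}N$ for $i>1$. Since $p>-N$, we can fix $\delta\in(0,1)$ so small that $ps_i>-1$ for all $i$. Then $\prod_i|\theta_i|^{s_i}$ has a positive $p$-th power mean on $S^n$.

In coordinates along the axes of $E$, the support function of $\Omega_t-z$ is at least
$$\max_i a_i|\theta_i|\ \ge\ \prod_i(a_i|\theta_i|)^{s_i}=a_1^\delta\,\bar a^{1-\delta}\prod_i|\theta_i|^{s_i}.$$
Also $|\Omega_t|^{1/N}\le C\bar a$. Taking $s=0$ in (4), we get
$$c\,(a_1/\bar a)^\delta\le\mathcal E(\Omega_t-z)\le\frac{\operatorname{diam}\Omega_0}{|\Omega_0|^{1/N}}.$$
Thus $a_1\le C\bar a$, and hence $a_1\le Ca_N$. Comparison with spheres gives $a_N\le1\le Na_1$, so $c\le a_N\le a_1\le C$. The last assertion follows because $0\in\Omega_t$. ∎

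**Proposition 2.** *We have $u\ge c$ on $S^n\times[0,\infty)$.*

*Proof.* Otherwise $\min u(\cdot,t_j)\to0$ for some $t_j\to\infty$. By Lemma 1 and Arzelà–Ascoli, we may assume that $u(\cdot,t_j)\to h$ uniformly. Here $h$ is the support function of a convex body $\Omega$ with nonempty interior, and $0\in\partial\Omega$.

*Step 1: two limits in (4).* Fix $z\in\operatorname{int}\Omega$ and write $\ell_z(\theta)=\langle z,\theta\rangle$. For large $j$ we have $z\in\operatorname{int}\Omega_{t_j}$. Let $t=t_j\to\infty$ in (4), with $s$ fixed. The translation on the right disappears:
$$\mathcal E(\Omega-z)\le\mathcal E(\Omega_s)\qquad\text{for every }s\ge0.$$
Now let $s=t_j\to\infty$. The volumes converge, and for each $\eta>0$ we eventually have $u(\cdot,t_j)\le h+\eta$. Hence $\|h-\ell_z\|_p\le\|h+\eta\|_p$.

Let $\Phi(x)=x^p/p$, or $\Phi(x)=\log x$ if $p=0$. This function is increasing and concave, with $\Phi'(x)=x^{-q}$. So
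$$0\le\int\big(\Phi(h+\eta)-\Phi(h-\ell_z)\big)\,d\theta\le\int(\ell_z+\eta)(h-\ell_z)^{-q}\,d\theta .$$
Letting $\eta\to0$ gives
$$\int\ell_z\,(h-\ell_z)^{-q}\,d\theta\ge0\qquad\text{for every }z\in\operatorname{int}\Omega. \tag{5}$$

*Step 2: reflection.* The convex cone $\Gamma=\{v:\langle v,x\rangle\ge0\text{ for all }x\in\Omega\}$ meets $\operatorname{int}\Omega$. If it did not, a hyperplane would separate $\Gamma$ from $\Omega$. Both sets contain $0$, so some $y\neq0$ would satisfy $\langle y,\cdot\rangle\ge0$ on $\Omega$ and $\langle y,\cdot\rangle\le0$ on $\Gamma$. Then $y\in\Gamma$ and $|y|^2\le0$, which is impossible.

Choose $v\in\Gamma\cap\operatorname{int}\Omega$. It is nonzero because $0\in\partial\Omega$. Put $\ell=\ell_v$, and let
$$h^*(\theta)=h\big(\theta-2\ell(\theta)v/|v|^2\big)$$
be the reflection of $h$ in $v^\perp$. On the hemisphere $\{\ell>0\}$ we have $h^*\le h$, because $v\in\Gamma$. The inequality is strict near $v/|v|$, since $h^*=0<h$ at that point.

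Apply (5) to $z=\varepsilon v$, $0<\varepsilon\le1$, and pair reflected points:
$$\int_{\{\ell>0\}}\ell\,\big[(h-\varepsilon\ell)^{-q}-(h^*+\varepsilon\ell)^{-q}\big]\,d\theta\ge0 .$$
The integrand is bounded for $\varepsilon=1$. As $\varepsilon\downarrow0$, it decreases to $\ell\,[h^{-q}-(h^*)^{-q}]$. This limit takes values in $[-\infty,0]$ and is negative on a nonempty open set. Monotone convergence gives a contradiction. ∎

## 4. Curvature bounds and limits

**Proposition 3.** *The principal radii satisfy $c\le\lambda_i\le C$ on $S^n\times[0,\infty)$.*

*Proof.* Let $\Box=\partial_t-\alpha FL$. Then
$$\Box u=u+\alpha F(Hu-n-q),\qquad \Box F=\alpha F(HF-n),\qquad \Box S\le S. \tag{6}$$
The first formula follows from (1) and (2). The second follows from $F_t=-\alpha F(L+H)u_t$. For the third, the trace of the last identity in (1), together with $HS\ge n^2$, gives $\Delta f\le LS$. Hence
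$$S_t=S-\Delta F-nF\le S+\alpha F\Delta f\le S+\alpha F\,LS .$$

We now maximize two functions over $S^n\times[0,t_1]$, with $t_1$ arbitrary. A maximum at $t=0$ is bounded by the initial data, so we consider maxima at positive times.

*Upper bound for the radii.* By Lemma 1 and Proposition 2, we can fix $\varepsilon>0$ with $\varepsilon|\nabla\log u|^2\le\frac12$ for all time. At a maximum of $S/u^{1+\varepsilon}$ we have $\nabla\log S=(1+\varepsilon)\nabla\log u$, and so
$$\begin{aligned}
0\le\Box\log\frac S{u^{1+\varepsilon}}
&=\frac{\Box S}S-(1+\varepsilon)\frac{\Box u}u+\varepsilon(1+\varepsilon)\alpha F\sum_i\frac{u_i^2}{\lambda_iu^2}\\
&\le-\varepsilon+(1+\varepsilon)\alpha F\Big(\frac{n+q}u-\frac H2\Big).
\end{aligned}$$
Since $u\ge c$, this forces both $H\le C$ and $F\ge c$ at that point. The first bound says that every $\lambda_i$ is bounded below there. The second says that their product is bounded above. Hence $S\le C$ at the maximum point. Since $c\le u\le C$, it follows that $S\le C$ everywhere.

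*Upper bound for the speed* (Tso). Let $m=\frac12\inf u>0$. At a maximum of $F/(u-m)$,
$$0\le\frac{\Box F}F-\frac{\Box u}{u-m}\le\frac{\alpha F}{u-m}\,(n+q-mH).$$
So $F\le(H/n)^{n\alpha}\le C$ there, and hence $F\le C$ everywhere. Thus $\prod_i\lambda_i=F^{-q}\ge c$. Together with $S\le C$, this gives $\lambda_i\ge c$. ∎

**Corollary 4.** *Every sequence $t_j\to\infty$ has a subsequence along which $u(\cdot,t_j)$ converges smoothly to a function $h$ satisfying*
$$h>0,\qquad A=\nabla^2h+hg>0,\qquad\det A=\gamma h^{-q} \tag{7}$$
*for some constant $\gamma>0$.*

*Proof.* The function $-(\det A)^{-\alpha}$ is concave on positive definite matrices. By Proposition 3, equation (2) is uniformly parabolic. The Krylov and Schauder estimates therefore bound all derivatives of $u$ for $t\ge1$. So a subsequence converges smoothly to some $h$, with $h>0$ and $A>0$ by Propositions 2 and 3.

The same bounds show that $D$ is Lipschitz on $[1,\infty)$. It is also integrable, by (3), since $\mathcal E(\Omega_t)\ge c$. Thus $D(t)\to0$. By the equality case of (3), $(\det A)^{-\alpha}/h$ is constant. ∎

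## 5. Solitons are spheres

**Proposition 5.** *If $0<q<n+2$, every smooth solution $h$ of (7) is constant.*

We treat curves first, and then derive one identity that handles all $n\ge2$.

### The case $n=1$

The equation is $h''+h=\gamma h^{-q}$, with $q<3$. Suppose $h$ is not constant. By uniqueness for this ODE, its critical points are nondegenerate and $h$ is even about each of them. After a rotation, therefore, $h$ is even, has least period $2\pi/m$ for some integer $m\ge1$, and is strictly monotone on $[0,\pi/m]$.

If $m=1$, integration by parts gives
$$\gamma\int_0^\pi h^{-q}\cos\theta\,d\theta=\int_0^\pi(h''+h)\cos\theta\,d\theta=0 .$$
This is impossible, since $h^{-q}$ is strictly monotone on $[0,\pi]$.

If $m\ge2$, put $y=h^2$. Then
$$y'''+4y'=2h(h''+h)'+6h'(h''+h)=2\gamma(3-q)h^{-q}h' .$$
Multiplying by $y'$ and integrating over the circle gives
$$\int\big(4y'^2-y''^2\big)=4\gamma(3-q)\int h^{1-q}h'^2>0 .$$
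This contradicts Wirtinger's inequality $\int y''^2\ge m^2\int y'^2$.

### An identity for $n\ge2$

Use the notation of Section 2 with $u=h$, and put
$$\phi=\log h,\qquad\rho=\tfrac12(h^2+|\nabla h|^2),\qquad\beta=1-\frac qn,\qquad P=hA-\beta\rho\,g .$$
The trace and the largest eigenvalue of $P$ are the test functions of [BCD].

By (7), $f=\log\gamma-q\phi$, so $f_{kk}=q(1+\phi_k^2-\lambda_k/h)$. Also $\rho_i=\sum_jA_{ij}h_j$. Differentiating this and using (1), we get
$$L\rho=\langle\nabla f,\nabla h\rangle+S-nh=-qh|\nabla\phi|^2+S-nh .$$
Insert these formulas and (1) into the product rule
$$(LP)_{kk}=h(LA)_{kk}+\lambda_kLh+2\sum_i\frac{h_iA_{kki}}{\lambda_i}-\beta L\rho .$$
The terms containing $H$ cancel. Using $n\beta=n-q$, we obtain
$$(LP)_{kk}=\beta(n\lambda_k-S)+h\Big[Q_k+2\sum_i\frac{\phi_iA_{kki}}{\lambda_i}+q\phi_k^2+\beta q|\nabla\phi|^2\Big]. \tag{8}$$
We also record the first derivatives
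$$P_{kki}=h\big[A_{kki}+(\lambda_k-\beta\lambda_i)\phi_i\big]. \tag{9}$$

### The case $n\ge2$ and $2\le q<n+2$

Let $Z=\operatorname{tr}P$. Summing (8) and (9) over $k$ gives
$$\frac1h\Big(LZ+2\sum_i\frac{\phi_iZ_i}{\lambda_i}\Big)=Y+\big(q+(q-2)(n-q)\big)|\nabla\phi|^2,$$
where
$$Y=\sum_kQ_k+4\sum_i\frac{\phi_iS_i}{\lambda_i}+2S\sum_i\frac{\phi_i^2}{\lambda_i}.$$
To complete the square, define
$$B_{ijk}=A_{ijk}+\phi_iA_{jk}+\phi_jA_{ik}+\frac{q-2}n\,\phi_kA_{ij}.$$
Expanding, and using $\sum_iA_{iik}/\lambda_i=-q\phi_k$, we find
$$\sum_{i,j,k}\frac{B_{ijk}^2}{\lambda_i\lambda_j}=Y+\Big(2-\frac{(q-2)^2}n\Big)|\nabla\phi|^2 .$$
Therefore
$$\frac1h\Big(LZ+2\sum_i\frac{\phi_iZ_i}{\lambda_i}\Big)=\sum_{i,j,k}\frac{B_{ijk}^2}{\lambda_i\lambda_j}+\frac{(n-1)(q-2)(n+2-q)}n|\nabla\phi|^2\ \ge0 .$$
By the strong maximum principle $Z$ is constant, so $B=0$. Given $k$, choose $i\ne k$. The symmetry of $A_{ijk}$ gives
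$$0=B_{iki}-B_{iik}=\frac{n+2-q}n\,\lambda_i\phi_k .$$
Hence $\nabla\phi=0$.

### The case $n\ge2$ and $0<q<2$

Now $0<\beta<1$. Let $W$ be the largest eigenvalue of $P$, a continuous function on $S^n$. We construct a smooth lower barrier for $W$ at an arbitrary point $\theta_0$ by tilting an eigenvector, as in Andrews' tensor maximum principle [A5]. Our tilt involves no division by differences of eigenvalues, so multiplicities play no role.

Order the frame at $\theta_0$ so that $\lambda_1$ is the largest radius. Extend it by parallel transport along geodesics from $\theta_0$, and let $x^1,\dots,x^n$ be the corresponding normal coordinates. Put
$$V=e_1-x^1\sum_{l>1}\phi_l(\theta_0)\,e_l,\qquad w=\frac{P(V,V)}{|V|^2}.$$
Then $w\le W$, with equality at $\theta_0$. Differentiate $w$ along the coordinate axes, noting that $P_{1l1}=hA_{11l}$ at $\theta_0$ for $l>1$. This gives, at $\theta_0$,
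$$w_i=P_{11i},\qquad Lw=(LP)_{11}-\frac h{\lambda_1}\sum_{l>1}\big[4\phi_lA_{11l}+2(\lambda_1-\lambda_l)\phi_l^2\big].$$

Write
$$a_i=\frac{A_{11i}}{\lambda_1},\qquad r_i=\frac{\lambda_i}{\lambda_1}\in(0,1],\qquad\kappa_i=1-\beta r_i>0 .$$
We have $\beta(n\lambda_1-S)\ge0$ and $Q_1\ge a_1^2+2\sum_{l>1}a_l^2/r_l$. So (8) yields
$$\begin{aligned}
\frac{Lw}h\ge{}&a_1^2+2a_1\phi_1+(1+\beta)q\,\phi_1^2\\
&+\sum_{l>1}\Big[\frac2{r_l}a_l(a_l+\phi_l)-4a_l\phi_l+\big(\beta q-2(1-r_l)\big)\phi_l^2\Big].
\end{aligned} \tag{10}$$

By (9), $a_i=-\kappa_i\phi_i+w_i/(h\lambda_1)$. Replacing each $a_i$ by $-\kappa_i\phi_i$ thus changes the right side of (10) by at most $C|\nabla w|$. The constant is independent of $\theta_0$, because $1/h$, $\nabla h$, $A$, $A^{-1}$ and $\nabla A$ are bounded on $S^n$.

After this replacement, since $\kappa_1=1-\beta=q/n$, the coefficient of $\phi_1^2$ is
$$\kappa_1^2-2\kappa_1+(1+\beta)q=(1+\beta)\,q\Big(1-\frac1n\Big)>0 .$$
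For $l>1$, since $1-r_l\le\kappa_l$, the coefficient of $\phi_l^2$ is
$$(4-2\beta)\kappa_l+\beta q-2(1-r_l)\ \ge\ 2(1-\beta)\kappa_l+\beta q\ \ge\ \beta q>0 .$$
Hence, with constants independent of $\theta_0$,
$$Lw\ge c|\nabla\phi|^2-C|\nabla w|\qquad\text{at }\theta_0. \tag{11}$$

By the strong maximum principle, $W$ is constant. Each barrier $w$ therefore has a local maximum at its point $\theta_0$, so $\nabla w=0$ and $Lw\le0$ there. Then (11) gives $\nabla\phi(\theta_0)=0$. Since $\theta_0$ was arbitrary, $h$ is constant. This completes the proof of Proposition 5. ∎

## 6. Proof of the Theorem

Let $\omega$ be the volume of the unit ball. The dilated bodies in the Theorem have support functions
$$\hat u(\cdot,t)=\big(\omega/|\Omega_t|\big)^{1/N}u(\cdot,t).$$
By Corollary 4 and Proposition 5, every sequence $t_j\to\infty$ has a subsequence along which $u$ converges smoothly to a positive constant. Along that subsequence, $\hat u\to1$ smoothly. Hence $\hat u(\cdot,t)\to1$ in $C^\infty(S^n)$ as $t\to\infty$, that is, as $\tau\to T$. ∎

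## References

[A1] B. Andrews, Monotone quantities and unique limits for evolving convex hypersurfaces, *Int. Math. Res. Not.* 1997, no. 20, 1001–1031.

[A2] B. Andrews, Evolving convex curves, *Calc. Var. PDE* 7 (1998), 315–371.

[A3] B. Andrews, Motion of hypersurfaces by Gauss curvature, *Pacific J. Math.* 195 (2000), 1–34.

[A4] B. Andrews, Classification of limiting shapes for isotropic curve flows, *J. Amer. Math. Soc.* 16 (2003), 443–459.

[A5] B. Andrews, Pinching estimates and motion of hypersurfaces by curvature functions, *J. Reine Angew. Math.* 608 (2007), 17–33.

[ACGL] B. Andrews, B. Chow, C. Guenther, M. Langford, *Extrinsic Geometric Flows*, Grad. Stud. Math. 206, AMS, 2020.

[AGN] B. Andrews, P. Guan, L. Ni, Flow by powers of the Gauss curvature, *Adv. Math.* 299 (2016), 174–201; arXiv:1510.00655.

[AR] B. Andrews, D. Rajpal, Affine boosted Gauss curvature flow, arXiv:2611.25390.

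[BCD] S. Brendle, K. Choi, P. Daskalopoulos, Asymptotic behavior of flows by powers of the Gaussian curvature, *Acta Math.* 219 (2017), 1–16.

[Ca] E. Calabi, An extension of E. Hopf's maximum principle with an application to Riemannian geometry, *Duke Math. J.* 25 (1958), 45–56.

[CD] K. Choi, P. Daskalopoulos, Uniqueness of closed self-similar solutions to the Gauss curvature flow, arXiv:1609.05487.

[Ch] B. Chow, Deforming convex hypersurfaces by the $n$th root of the Gaussian curvature, *J. Differential Geom.* 22 (1985), 117–138.

[F] W. J. Firey, Shapes of worn stones, *Mathematika* 21 (1974), 1–11.

[GN] P. Guan, L. Ni, Entropy and a convergence theorem for Gauss curvature flow in high dimension, *J. Eur. Math. Soc.* 19 (2017), 3735–3761.

[HI] Y. Hu, M. N. Ivaki, Stability of the cone-volume measure with near constant density, *Int. Math. Res. Not.* (2025).

[IM] M. N. Ivaki, E. Milman, Uniqueness of solutions to a class of isotropic curvature problems, *Adv. Math.* 435 (2023); arXiv:2304.12839.

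[J] F. John, Extremum problems with inequalities as subsidiary conditions, in *Studies and Essays Presented to R. Courant*, Interscience, 1948, 187–204.

[K] N. V. Krylov, *Nonlinear Elliptic and Parabolic Equations of the Second Order*, Reidel, 1987.

[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[LWZZ] T. Luo, Y. Wei, R. Zhang, R. Zhou, Entropy and round-point convergence for the $\sigma_k$-curvature flow, arXiv:2611.03249.

[Sa] C. Saroglou, On a non-homogeneous version of a problem of Firey, *Math. Ann.* 382 (2022), 1059–1090.

[T] K. Tso, Deforming a hypersurface by its Gauss–Kronecker curvature, *Comm. Pure Appl. Math.* 38 (1985), 867–882.
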